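# Changes of variables and supercongruences modulo $p^{3r}$: the conjectures of McCarthy–Osburn–Straub and of Straub

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of McCarthy, Osburn and Straub that the leading coefficients of Brown's cellular integrals satisfy $A(mp^r)\equiv A(mp^{r-1})\pmod{p^{3r}}$. We also show that they all satisfy Beukers' shifted congruence. Both results follow from a theorem on products of linear forms with coefficients $0,\pm1$. The proof reduces the congruences to the case of two factors and transports them by changes of variables. Finally, we prove Straub's two conjectures on multivariate supercongruences for rational functions.

## 1. Introduction

Throughout, $p\ge5$ is a prime and $r\ge1$ is an integer.

### 1.1. The problems and previous results

Let $N\ge5$. A permutation $\sigma$ of $\{1,\dots,N\}$ is *convergent* if no set of $k$ elements, $2\le k\le N-2$, is consecutive in both cyclic orders $(1,\dots,N)$ and $(\sigma(1),\dots,\sigma(N))$. Put $z_1=0$, $z_{N-1}=1$, $z_N=\infty$ and
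$$f_\sigma=\prod_{i \bmod N}\frac{z_i-z_{i+1}}{z_{\sigma(i)}-z_{\sigma(i+1)}},\qquad \omega_\sigma=\frac{dz_2\cdots dz_{N-2}}{\prod_{i\bmod N}(z_{\sigma(i)}-z_{\sigma(i+1)})},$$
omitting the differences that contain $z_N$. Brown's *cellular integrals* [Br16] are
$$I_\sigma(n)=\int_{0<z_2<\dots<z_{N-2}<1}f_\sigma^{\,n}\,\omega_\sigma .$$

The *leading coefficient* $A_\sigma(n)$ is the rational number for which $I_\sigma(n)-A_\sigma(n)I_\sigma(0)$ is a $\mathbb Q$-linear combination of multiple zeta values of weight less than $N-3$. As in [MOS], this is understood motivically, which makes the number unique. Its existence for all $\sigma$ is stated there as conjectural. For $N=5,6$ one obtains the Apéry numbers for $\zeta(2)$ and $\zeta(3)$.

McCarthy, Osburn and Straub [MOS, Conjecture 1.3] conjectured that, for every convergent $\sigma$ and every $m\ge1$,
$$A_\sigma(mp^r)\equiv A_\sigma(mp^{r-1})\pmod{p^{3r}}.\tag{1.1}$$
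Coster [Co] proved this for the two Apéry sequences. This also covers the configurations whose leading coefficients are products of Apéry numbers. For the same two sequences, Beukers [Be] proved
$$A_\sigma(mp^r-1)\equiv A_\sigma(mp^{r-1}-1)\pmod{p^{3r}}.\tag{1.2}$$

Congruences of type (1.1) are known for other particular binomial sums [OSS]. Straub [St14] proved multivariate versions for the Taylor coefficients of one family of rational functions. In [St14, §3] he conjectured them for
$$\frac1{1-x_1-x_2-x_3+4x_1x_2x_3}\quad\text{and}\quad\frac1{1-x_1-x_2-x_3-x_4+27x_1x_2x_3x_4}.\tag{1.3}$$
The diagonals of these functions are the Franel numbers and the Almkvist–Zudilin numbers, and the diagonal cases are known. The first is due to Coster. The second is due to Alinquant and Osburn [AO], after results for $r=1$ [AT] and modulo $p^{2r}$ [St23]. To my knowledge, (1.1) and both of Straub's conjectures have remained open in general.

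### 1.2. New results

**Theorem A.** *For every $N\ge5$ and every convergent $\sigma$, the leading coefficients $A_\sigma(n)$ exist, are integers, and satisfy both (1.1) and (1.2).*

Call a linear form a *sign form* if its coefficients lie in $\{0,1,-1\}$.

**Theorem B.** *Let $L_0,\dots,L_s$ be sign forms in $x_0,\dots,x_d$. For $a\in\mathbb Z_{\ge0}^{s+1}$ and $b\in\mathbb Z^{d+1}$, put $C(a,b)=[x^b]\prod_iL_i^{a_i}$.*

1. *We have $C(p^ra,p^rb)\equiv C(p^{r-1}a,p^{r-1}b)\pmod{p^{3r}}$.*
2. *Suppose that $s=d$ and that each $x_j$ is a sign form in $L_0,\dots,L_d$. If all entries of $a$ and $b$ are positive, then, with $\mathbf 1=(1,\dots,1)$,*
$$C(p^ra-\mathbf 1,\,p^rb-\mathbf 1)\equiv C(p^{r-1}a-\mathbf 1,\,p^{r-1}b-\mathbf 1)\pmod{p^{3r}}.$$

No other integer $c$ can be allowed as a coefficient in part 1. The sequence $c^n$ would then occur, and for $p\nmid c$ the $p$-adic valuation of $c^{p^r}-c^{p^{r-1}}$ is only $r+O(1)$.

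**Theorem C.** *The Taylor coefficients $c(n)$ of each function in (1.3) satisfy $c(p^rn)\equiv c(p^{r-1}n)\pmod{p^{3r}}$ for every multi-index $n$.*

### 1.3. Method

Changes of variables also appear in Fischler's treatment [Fi] of the integrals of Beukers, Vasilyev and Sorokin. He lets all exponents vary independently. He then uses a birational change of variables to reach Sorokin's form, built from the products $y_1\cdots y_j$, where the integrand expands naturally in a multiple series.

Section 3 proves our congruences in Sorokin-type coordinates, for arbitrary exponents. Section 4, in the spirit of [Fi], shows that they survive changes of variables. Section 5 applies this to the two coordinate systems attached to a cellular integral. In Section 6, the freedom in the exponents lets us determine three unknown constants along a ray where a closed formula exists.

The main new arithmetic ingredient is in Section 2: the obstruction to a congruence modulo $p^{3r}$ is a quadratic form. That section uses the filtration by formal derivatives, as in Beukers and Vlasenko [BV].

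### 1.4. Notation

Let $v$ be the $p$-adic valuation. For a vector $k$, put $v(k)=\min_i v(k_i)$ and $|k|=\sum_i k_i$. Call a sequence $(c(n))_{n\ge1}$ in $\mathbb Z_p$ *cubic* if $c(p^rn)\equiv c(p^{r-1}n)\pmod{p^{3r}}$ for all $n,r\ge1$. Products of cubic sequences are cubic, and $(-1)^n$ is cubic.

We use Jacobsthal's congruence (see [St23, Lemma 2.1]): if $p^\rho$ divides the integers $a\ge b\ge0$, then
$$\binom{pa}{pb}\Big/\binom ab\in1+p^{3\rho+3}\mathbb Z_p.\tag{J}$$
The same follows for multinomial coefficients whose entries are all divisible by $p^\rho$.

## 2. Two factors suffice

Let $R=\mathbb Z_p[[y_1,\dots,y_d]]$ and $R'=R[1/(y_1\cdots y_d)]$. Let $U\subset R^\times$ be the group of series with constant term $1$. Put $\theta_i=y_i\,\partial/\partial y_i$ and $(\varphi g)(y)=g(y_1^p,\dots,y_d^p)$. The constant term $\operatorname{CT}$ satisfies $\operatorname{CT}\circ\,\theta_i=0$ and $\operatorname{CT}\circ\,\varphi=\operatorname{CT}$.

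Call $f\in U$ *good* if
$$[y^m]f^n\equiv[y^{m/p}]f^{n/p}\pmod{p^{3r}}$$
whenever $r\geq1$, $n>0$, $m\in\mathbb Z^d$, and $p^r$ divides both $n$ and $m$.

For $g=\sum g_ky^k\in R$, write $g=g^{<r}+g^{\ge r}$, separating the terms with $v(k)<r$ from those with $v(k)\ge r$. For $j=1,2$, put
$$F_j=\{g\in R:\ g_0=0\text{ and }v(g_k)\ge j\,v(k)\text{ for all }k\neq0\}.$$
Then $F_1=\sum_i\theta_iR$. Moreover, $g\in F_1+p^rR$ if and only if $v(g_k)\ge\min(v(k),r)$ for all $k$.

For $k\ne0$, let $i(k)$ be the least index $i$ with $v(k_i)=v(k)$. For $g\in F_j$, define
$$\Pi_{i,j}\,g=\sum_{i(k)=i}g_k\,k_i^{-j}\,y^k\in R,\qquad\text{so that}\qquad g=\sum_i\theta_i^{\,j}\,\Pi_{i,j}\,g.$$
For $f\in U$ and $g\in F_2$, put
$$\ell_f=\frac1p\log\frac{f^p}{\varphi f},\qquad W_f(g)=\sum_i(\Pi_{i,2}\,g)\,\theta_i^2\log f .$$
Both lie in $R$, since $f^p/\varphi f\in1+pR$ and $\theta_i\log f=\theta_if/f$. When $\ell_f\in F_2$, define
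$$Q(f)=W_f(\ell_f)-\tfrac12\ell_f^2 .$$

We will use the following observation:
$$g\in F_2\ \text{ and }\ g=g^{\ge r}\quad\Longrightarrow\quad W_f(g)\in F_1+p^rR.\tag{2.1}$$
Indeed, $\theta_i\Pi_{i,2}\,g\in p^rR$ in this case, so $W_f(g)\equiv\sum_i\theta_i\big((\Pi_{i,2}\,g)\,\theta_i\log f\big)\pmod{p^r}$.

Fix $f\in U$ and write $\ell=\ell_f$. Consider the condition

> $(H_r)$: $\ \ell^{<r}\in F_2$, and the series $Q_r=W_f(\ell^{<r})-\frac12\ell^2$ satisfies $Q_r^{<r}\in F_1$.

Condition $(H_1)$ always holds. Write $\sim$ for congruence modulo $p^{3r}R'+\sum_i\theta_iR'$.

**Lemma 2.1.** *Assume $(H_r)$, and let $p^r$ divide $n$ and $m$. Put $G=f^ny^{-m}$ and $G_1=f^{n/p}y^{-m/p}$. Then*
$$G-\varphi G_1\sim nG\,\big(\ell^{\ge r}+nQ_r^{\ge r}\big).$$

*Proof.* We have $\varphi G_1=G\exp(-n\ell)$. Since $p\ge5$, we have $v(n^j/j!)\ge3r$ for all $j\ge3$. Hence
$$G-\varphi G_1\sim G\,\big(n\ell-\tfrac12n^2\ell^2\big).$$
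Also,
$$\theta_iG=(n\,\theta_i\log f-m_i)G\in p^rR',\qquad\theta_i^2G\equiv n(\theta_i^2\log f)\,G\pmod{p^{2r}}.$$
Integrating by parts twice gives
$$nG\,\ell^{<r}\sim n\sum_i(\theta_i^2G)\,\Pi_{i,2}\,\ell^{<r}\sim n^2G\,W_f(\ell^{<r}).$$
Thus $G-\varphi G_1\sim nG\ell^{\ge r}+n^2GQ_r$. One more integration by parts gives
$$n^2G\,Q_r^{<r}\sim-n^2\sum_i(\theta_iG)\,\Pi_{i,1}\,Q_r^{<r}\sim0.\qquad\square$$

**Proposition 2.2.** *A series $f\in U$ is good if and only if $\ell_f\in F_2$ and $Q(f)\in F_1$. In that case, for every $r$, condition $(H_r)$ holds and*
$$\ell^{\ge r}\in p^{2r}R,\qquad Q_r^{\ge r}\in p^rR.\tag{2.2}$$

*Proof.* Suppose that $\ell\in F_2$ and $Q(f)\in F_1$. By (2.1),
$$Q_r=Q(f)-W_f(\ell^{\ge r})\in F_1+p^rR.$$
This gives $(H_r)$ and (2.2). Lemma 2.1 then gives $G\sim\varphi G_1$. Taking constant terms shows that $f$ is good.

Conversely, let $f$ be good and assume $(H_r)$. Take $n\in\{p^r,2p^r\}$ and put $u=\ell^{\ge r}+nQ_r^{\ge r}$. Taking constant terms in Lemma 2.1, for all $m\in p^r\mathbb Z^d$, gives
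$$(f^nu)^{\ge r}\equiv0\pmod{p^{2r}}.$$
The series $u$ is supported on $p^r\mathbb Z^d$, so the left side equals $(f^n)^{\ge r}\,u$. The factor $(f^n)^{\ge r}$ has constant term $1$ and is therefore a unit. Thus $u\equiv0\pmod{p^{2r}}$. Comparing the two values of $n$ gives (2.2).

It follows that $\ell^{<r+1}\in F_2$ and $Q_r\in F_1+p^rR$. By (2.1),
$$Q_{r+1}=Q_r+W_f(\ell^{<r+1}-\ell^{<r})\in F_1+p^rR,$$
which proves $(H_{r+1})$. By induction, $(H_r)$ and (2.2) hold for all $r$. Hence $\ell\in F_2$. Finally, $Q(f)=Q_r+W_f(\ell^{\ge r})$ lies in $F_1+p^rR$ for every $r$, so it lies in $F_1$. $\square$

**Theorem 2.3.** *Let $f_1,\dots,f_s\in U$. If all the $f_i$ and all the products $f_if_j$ with $i<j$ are good, then $\prod_i f_i^{e_i}$ is good for every $e\in\mathbb Z^s$.*

*Proof.* The map $f\mapsto\ell_f$ is a homomorphism. So $\ell_f\in F_2$ for every $f$ in the group generated by the $f_i$. On this group,
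$$(f,g)\longmapsto W_f(\ell_g)-\tfrac12\ell_f\ell_g$$
is a homomorphism in each argument, and $Q$ is its restriction to the diagonal. Therefore
$$Q\Big(\prod_if_i^{e_i}\Big)=\sum_ie_i^2\,Q(f_i)+\sum_{i<j}e_ie_j\big(Q(f_if_j)-Q(f_i)-Q(f_j)\big)\in F_1.$$
Apply Proposition 2.2. $\square$

## 3. Products of sign forms

Make the substitution
$$x_0=1,\qquad x_j=y_1y_2\cdots y_j\quad(1\le j\le d).\tag{3.1}$$
It identifies the Laurent monomials in $x$ of any fixed degree with the Laurent monomials in $y$. A nonzero sign form $L$ becomes $\pm y^\mu f_L$, where $f_L\in U$ is a polynomial.

**Proposition 3.1.** *Every product of integer powers of the polynomials $f_L$ is good.*

*Proof.* By (J), the one-variable polynomials $1+y$, $1-y$ and $1-y^2$ are good. By Theorem 2.3,
$$(1+y)^e(1-y)^{e'}\ \text{ is good for all }e,e'\in\mathbb Z.\tag{3.2}$$

By Theorem 2.3 again, it suffices to treat $f_L$ and $f_Lf_{L'}$. So, for $P=L$ and $P=LL'$, we must show that the sequence $n\mapsto[x^{nb}]P^{nc}$ is cubic whenever $c\ge1$ and $|b|=c\deg P$. The sequence vanishes unless $b\geq 0$ and $b$ is supported on the variables occurring in $P$, so assume this.

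For $P=L$, the coefficient is a multinomial coefficient times $(\pm1)^n$, and (J) applies.

For $P=LL'$, changing the signs of variables only multiplies the sequence by $(\pm1)^n$. We may therefore assume
$$L=u+w+z,\qquad L'=u-w+z',$$
where $u,w,z,z'$ are the sums of the variables in four disjoint, possibly empty, sets. Let $\mu,\nu,\beta,\beta'$ be the sums of the $b_j$ over these sets. The sequence vanishes if $\beta>c$ or $\beta'>c$. Otherwise it equals
$$\binom{nc}{n\beta}\binom{nc}{n\beta'}\cdot[y^{n\nu}]\Big((1+y)^{c-\beta}(1-y)^{c-\beta'}\Big)^n$$
times the four multinomial coefficients that come from expanding $u^{n\mu}$, $w^{n\nu}$, $z^{n\beta}$ and $(z')^{n\beta'}$. Each factor is cubic, by (J) and (3.2). $\square$

**Proof of Theorem B(1).** Omit the forms with $a_i=0$. If a remaining form is zero, or if $|a|\neq|b|$, both sides vanish. Otherwise apply (3.1) and Proposition 3.1. $\square$

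**Proof of Theorem C for the first function.** MacMahon's master theorem states that, for a square matrix $B$,
$$[x^n]\,\frac1{\det(I-B\operatorname{diag}(x))}=[x^n]\prod_i\Big(\sum_jB_{ij}x_j\Big)^{n_i}.$$
As in [St14], take the $3\times3$ matrix with diagonal entries $1$ and all other entries $-1$. The determinant on the left is then $1-x_1-x_2-x_3+4x_1x_2x_3$. Apply Theorem B(1). $\square$

## 4. Changes of variables

Let $\mathcal O\subset R$ be the ring of fractions $P/P_1$ with $P,P_1\in\mathbb Z_p[y]$ and $P_1(0)\in\mathbb Z_p^\times$. Put $\omega=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d}$.

Let $\mathcal E$ be the $p$-adic completion of $\mathbb Z_p((t_1))\cdots((t_d))$. Since $\mathcal E/p\mathcal E$ is a field, every element not divisible by $p$ is a unit. For $g\in\mathcal E$, define
$$\operatorname{Res}\Big(g\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}\Big)=\operatorname{CT}g.$$
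This residue vanishes on exact forms.

**Theorem 4.1.** *Let $h=\pm y^mf$, where $m\in\mathbb Z^d$ and $f\in U\cap\mathcal O$ is good. Let $Y_1,\dots,Y_d\in\mathcal E$ have reductions modulo $p$ that are algebraically independent over $\mathbb F_p$. Then the sequence*
$$n\longmapsto\operatorname{Res}\Big(h(Y)^n\,\frac{dY_1}{Y_1}\wedge\dots\wedge\frac{dY_d}{Y_d}\Big)$$
*is cubic.*

For congruences modulo $p^r$, a related statement on independence of the expansion appears in [BHS].

*Proof.* We first show that Lemma 2.1 holds in a ring where the substitution $y\mapsto Y$ makes sense. We then show that the new residue has the two properties of $\operatorname{CT}$ used in Section 2.

*Step 1.* Put $\widehat{\mathcal O}=\bigcap_e(\mathcal O+p^eR)$ and $\widehat{\mathcal O}'=\widehat{\mathcal O}[1/(y_1\cdots y_d)]$. Since $\mathcal O\cap p^eR=p^e\mathcal O$, the ring $\widehat{\mathcal O}$ is the $p$-adic completion of $\mathcal O$, and
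$$\widehat{\mathcal O}\cap p^eR=p^e\widehat{\mathcal O}.\tag{4.1}$$
It contains $\ell_f$ and is stable under $\varphi$ and the $\theta_i$.

It is also stable under $\sum g_ky^k\mapsto\sum\chi(k)g_ky^k$ for every continuous $\chi:\mathbb Z_p^d\to\mathbb Z_p$. Indeed, $\chi$ modulo $p^e$ has some period $p^s$ in each coordinate, and
$$\frac P{P_1}\equiv\frac{P\,P_1^{\,p^{s+e}-1}}{(\varphi^sP_1)^{p^e}}\pmod{p^e}.$$
The denominator on the right is a polynomial in the $y_i^{p^s}$. So, modulo $p^e$, the operation acts only on the numerator.

The truncations in Lemma 2.1 are operations of this kind. So are the maps $g\mapsto p^{jr}\,\Pi_{i,j}\,g^{<r}$. By (4.1), the whole proof of that lemma therefore takes place in $\widehat{\mathcal O}'$. Together with (2.2), it gives
$$h^n-\varphi(h^{n/p})\in p^{3r}\widehat{\mathcal O}'+\sum_i\theta_i\widehat{\mathcal O}'\qquad\text{whenever }p^r\mid n.\tag{4.2}$$

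*Step 2.* The substitution $y_i\mapsto Y_i$ sends each polynomial that is nonzero modulo $p$ to a unit. It therefore extends to a homomorphism $\iota:\widehat{\mathcal O}'\to\mathcal E$. The chain rule holds by continuity. Put $\lambda(g)=\operatorname{Res}\iota^*(g\omega)$. By (4.2), it suffices to prove that $\lambda\circ\theta_i=0$ and $\lambda\circ\varphi=\lambda$.

The first identity holds because $(\theta_ig)\,\omega$ is exact.

For the second, we use the standard homotopy between two Frobenius lifts. Put $u_i=\log\big(Y_i(t)^p/Y_i(t^p)\big)\in p\mathcal E$. The substitution
$$y_i\longmapsto Y_i(t^p)\exp(\tau u_i)$$
extends in the same way to a homomorphism from $\widehat{\mathcal O}'$ to the $p$-adic completion of $\mathcal E[\tau]$. Write the pullback of $g\omega$ as $\eta_1+d\tau\wedge\eta_2$, where $\eta_1,\eta_2$ do not involve $d\tau$. This pullback is closed, so $\partial\eta_1/\partial\tau=d_t\eta_2$. Hence the power series $\operatorname{Res}\eta_1$ in $\tau$ has derivative zero and is constant. Its value at $\tau=0$ is $p^d\lambda(g)$, and its value at $\tau=1$ is $p^d\lambda(\varphi g)$. $\square$

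**Proof of Theorem B(2).** We may assume $|a|=|b|$. The coefficient matrix of the $L_i$ has an integral inverse, so its determinant is $\varepsilon=\pm1$.

Regard $L_0,\dots,L_d$ as the independent variables. Then
$$h=\prod_iL_i^{a_i}\prod_jx_j^{-b_j}$$
is a product of powers of sign forms in these variables, and it has degree zero. By Proposition 3.1, in the coordinates $y_i=L_i/L_{i-1}$ it has the shape required in Theorem 4.1.

Apply that theorem with $Y_i=L_i(x)/L_{i-1}(x)$, where $x=(1,t_1,\dots,t_d)$. The $Y_i$ are algebraically independent modulo $p$ because $\varepsilon=\pm1$. Put
$$\Omega=\sum_j(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_d .$$
We have $\bigwedge_{j=1}^d d\log(x_j/x_{j-1})=\Omega/(x_0\cdots x_d)$, and a linear substitution multiplies $\Omega$ by its determinant. Therefore
$$\bigwedge_i\frac{dY_i}{Y_i}=\varepsilon\,\frac{x_0\cdots x_d}{L_0\cdots L_d}\,\bigwedge_i\frac{dt_i}{t_i}.$$
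The residue in Theorem 4.1 is thus $\varepsilon\,C(na-\mathbf 1,nb-\mathbf 1)$, and this sequence is cubic. $\square$

## 5. Cellular integrals

Put $d=N-3$, and rotate $\sigma$ so that $\sigma(N)=N$. Define
$$x_j=z_{\sigma(j+1)}-z_{\sigma(j+2)},\qquad L_j=z_{j+1}-z_{j+2}\qquad(0\le j\le d).$$
By telescoping, every difference of two of the points $z_1,\dots,z_{N-1}$ is, up to sign, a sum of consecutive $x_j$. It is likewise, up to sign, a sum of consecutive $L_j$. So the $L_i$ are sign forms in the $x_j$, and the $x_j$ are sign forms in the $L_i$.

The moduli space $\mathcal M=\mathcal M_{0,N}$ is an open subset of the torus $\{x_0\cdots x_d\ne0\}\subset\mathbb P^d$. On it,
$$f_\sigma=\frac{L_0\cdots L_d}{x_0\cdots x_d},\qquad\omega_\sigma=\pm\frac{\Omega}{x_0\cdots x_d}.$$
Thus $f_\sigma$ is a Laurent polynomial, and $\omega_\sigma$ is an invariant form on the torus.

Constant terms were used in [MOS, §3] to find binomial sums for leading coefficients. We need the identification in general.

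**Proposition 5.1.** *Let $h=\prod_i L_i^{a_i}\prod_j x_j^{-b_j}$, with $a\geq0$ and $|a|=|b|$. Suppose that $\int h\,\omega_\sigma$ converges on the simplex. Then*
$$\int h\,\omega_\sigma-C(a,b)\,I_\sigma(0)$$
*is a $\mathbb Q$-linear combination of multiple zeta values of weight less than $d$. This also holds motivically, and $C(a,b)$ is the only coefficient for which it does.*

*Proof.* Let $\mathcal M^\delta$ be the smooth partial compactification of $\mathcal M$ associated with the simplex, and put $B=\mathcal M^\delta\setminus\mathcal M$. We use two known results.

- A convergent integrand of the above type is regular on $\mathcal M^\delta$. Its integral is a period of $H=H^d(\mathcal M^\delta,B)$, which is a mixed Tate motive over $\mathbb Z$ with weights in $[0,2d]$. See [GM] and [Br09].
- For such a motive, the motivic period of a rational de Rham class in $W_{2w}$ along a real cycle is a rational combination of motivic multiple zeta values of weight at most $w$. This follows from [Br12].

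We claim that the kernel of $H\to H^d(\mathcal M)$ lies in $W_{2d-2}H$. The kernel of $H\to H^d(\mathcal M^\delta)$ is a quotient of $H^{d-1}(B)$, so its weights are at most $2d-2$. Next, $H^d_{\rm dR}(\mathcal M^\delta)$ is the direct sum of $W_{2d-2}$ and the top step of the Hodge filtration. The first summand maps to zero in $H^d(\mathcal M)$, which is pure of weight $2d$. The second consists of logarithmic $d$-forms, and these inject into $H^d_{\rm dR}(\mathcal M)$. This proves the claim.

The Laurent polynomial $h-C(a,b)$ is a linear combination of nonconstant monomials. Each such monomial times $\omega_\sigma$ is exact on the torus, and hence on $\mathcal M$. So the class of $(h-C(a,b))\,\omega_\sigma$ lies in $W_{2d-2}H$, and its period has weight less than $d$.

Finally, $\omega_\sigma$ is logarithmic, so the motivic version of $I_\sigma(0)$ is homogeneous of weight $d$. It is nonzero because $\omega_\sigma$ has constant sign on the simplex. This gives uniqueness. $\square$

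**Proof of Theorem A.** Proposition 5.1 gives $A_\sigma(n)=C(n\mathbf 1,n\mathbf 1)\in\mathbb Z$. Parts 1 and 2 of Theorem B give (1.1) and (1.2), respectively. $\square$

The same proof covers convergent cellular integrals with unequal exponents $(a,b)$.

As an illustration, take $\sigma=(8,3,6,1,4,7,2,5)$. The values listed in [MOS] include $A_\sigma(0)=1$, $A_\sigma(1)=33$, $A_\sigma(4)=2435948001$ and $A_\sigma(5)=1657775448033$. The last two are congruent to $1$ and $33$ modulo $5^3$, as (1.2) and (1.1) require.

## 6. Straub's four-variable conjecture

For $n\in\mathbb Z_{\ge0}^4$, put $M=|n|$. The Taylor coefficients of the second function in (1.3) are
$$Z(n)=\sum_{k=0}^{\min n_i}T(n,k),\qquad T(n,k)=(-27)^k\,\frac{(M-3k)!}{k!\,\prod_{i=1}^4(n_i-k)!}.$$
The fraction is a multinomial coefficient. We set $T(n,k)=0$ outside the range of summation.

Let $n\ne0$ be divisible by $p^\rho$, where $\rho\ge0$. We must show that
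$$Z(pn)\equiv Z(n)\pmod{p^{3\rho+3}}.\tag{6.1}$$

Put $\kappa=k-M/3$. For $P\in\mathbb Z_p[X]$, define
$$\langle P\rangle=\sum_kk\,T(n,k)\,P(\kappa),\qquad S(n)=\langle1\rangle,\qquad E(n)=\big\langle\tfrac29-X\big\rangle.$$
Since $\binom{n_1}k$ divides $T(n,k)$, we have
$$k\,T(n,k)\equiv0\pmod{p^\rho}.\tag{6.2}$$

We will express $Z(pn)-Z(n)$ in terms of $S(n)$, $E(n)$ and three constants depending only on $p$. We then determine the constants on one ray.

### Step 1. Telescoping

In the range of summation, $-3\kappa=M-3k>0$ and
$$(k+1)\big(\kappa+\tfrac13\big)\big(\kappa+\tfrac23\big)\,T(n,k+1)=T(n,k)\,\frac{\prod_i(n_i-k)}{\kappa}.\tag{6.3}$$
Let $e_j$ be the elementary symmetric functions of the four numbers $\nu_i=n_i-M/3$. Then $e_1=-M/3$ and $v(e_j)\ge j\rho$. Since $n_i-k=\nu_i-\kappa$,
$$\frac{\prod_i(n_i-k)}\kappa=k\kappa^2+e_2\kappa-e_3+\frac{e_4}\kappa .$$

By (6.2), $\kappa\,T(n,k)\in p^\rho\mathbb Z_p$. Writing $n_i=k+(n_i-k)$ shows that $n_iT(n,k)/(M-3k)$ is an integer for each $i$. Hence $\nu_1T(n,k)/\kappa\in\mathbb Z_p$, and so $e_4T(n,k)/\kappa\in p^{3\rho}\mathbb Z_p$. The right side of (6.3) is therefore congruent to $k\kappa^2\,T(n,k)$ modulo $p^{3\rho}$.

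Multiply (6.3) by $q(\kappa+1)$, where $q\in\mathbb Z_p[X]$, and sum over $k$. We obtain
$$\langle Dq\rangle\equiv0\pmod{p^{3\rho}},\qquad Dq=\big(X-\tfrac13\big)\big(X-\tfrac23\big)q(X)-X^2q(X+1).$$
In particular, $D1=\frac29-X$ gives
$$E(n)\equiv0\pmod{p^{3\rho}}.\tag{6.4}$$
The leading term of $D(X^j)$ is $-(j+1)X^{j+1}$. By induction, $j!\,X^j\in\mathbb Z_p+D(\mathbb Z_p[X])$. So there are constants $\lambda_j\in\mathbb Z_p$, independent of $n$ and $\rho$, such that
$$j!\,\langle X^j\rangle\equiv\lambda_j\,S(n)\pmod{p^{3\rho}}.\tag{6.5}$$

### Step 2. An exact formula for $Z(pn)$

Write $(a)_j=a(a+1)\cdots(a+j-1)$. For $0\le j<p$, put
$$u_j(n,k)=\frac{(M-3k+1)_{3j}\,(-k)_j}{27^j\prod_i(n_i-k+1)_j}\in\mathbb Z_p[[n_1,\dots,n_4,k]].$$
Then $T(pn,pk-j)=T(pn,pk)\,u_j(pn,pk)$ for $0\le k\le\min n_i$. Also,
$$(pa)!=p^a\,a!\,(p-1)!^{\,a}\,g(a),\qquad g(a)=\prod_{b=0}^{a-1}\prod_{j=1}^{p-1}\Big(1+\frac{pb}j\Big).$$
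Grouping the terms of $Z(pn)$ therefore gives
$$Z(pn)=\sum_kT(n,k)\,\Phi(n,k),\tag{6.6}$$
where
$$\Phi(n,k)=27^{(p-1)k}\,\frac{g(M-3k)}{g(k)\prod_ig(n_i-k)}\,\sum_{j=0}^{p-1}u_j(pn,pk).$$

Let $\mathfrak m$ be the set of power series without constant term whose coefficients of total degree $\delta$ have valuation at least $(\delta+1)/2$. These series converge at all points with coordinates in $\mathbb Z_p$. The set $\mathfrak m$ is closed under sums, products and $\mathbb Z_p$-linear substitutions. Moreover $\exp\mathfrak m\subset1+\mathfrak m$, because $v(j!)\le(j-1)/4$ for $j\geq1$.

**Lemma 6.1.** *The function $\Phi$ is given by a series in $1+\mathfrak m$ that is symmetric in the $n_i$. Its coefficients of degree $3$ are divisible by $p^3$.*

*Proof.* Put $H_i=\sum_{j=1}^{p-1}j^{-i}$. Then
$$\log g(a)=\sum_{i\ge1}(-1)^{i-1}\,\frac{p^iH_i}i\sum_{b=0}^{a-1}b^i.$$
The inner sum is an integral combination of the polynomials $a(a-1)\cdots(a-l)/(l+1)$ with $l\le i$. So the $i$th term is a polynomial in $a$ of degree $i+1$, without constant term, whose coefficients have valuation at least
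$$w_i=i+v(H_i)-v(i)-\lfloor\log_p(i+1)\rfloor .$$

We have $w_i\ge\max(3,\,i/2+1)$. For $i\le5$, this follows from Wolstenholme's bounds $v(H_1)\ge2$ and $v(H_2)\ge1$, and from $v(H_5)\ge1$, which is seen by pairing $j$ with $p-j$. For $i\ge6$, it follows from $2\lfloor\log_5(i+1)\rfloor\le i/2-1$. Thus $g^{\pm1}\in1+\mathfrak m$, and $g^{\pm1}\equiv1\pmod{p^3}$ coefficientwise.

The remaining factors are $\exp(k\log27^{p-1})$ and $\sum_ju_j(pn,pk)$. Both lie in $1+\mathfrak m$, since $u_0=1$ and $k$ divides $u_j$ for $j\geq1$. In both, the coefficients of degree $\delta\le3$ are divisible by $p^\delta$. The lemma follows. $\square$

### Step 3. Reduction to three constants

By (J), $\Phi(n,0)\equiv1\pmod{p^{3\rho+3}}$. Expand
$$\Phi(n,k)=\Phi(n,0)+k\sum_{a\in\mathbb Z_{\ge0}^4,\ j\ge0}c_{a,j}\,n^a\kappa^j ,$$
and put $e=|a|+j$. Lemma 6.1 gives $v(c_{a,j})\ge e/2+1$, and $v(c_{a,j})\ge3$ when $e=2$. Consequently
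$$c_{a,j}/j!\in p^3\mathbb Z_p\quad\text{for }e\ge2,\qquad c_{a,j}/j!\to0\quad\text{as }e\to\infty.$$
Indeed, $j!$ is a unit for $e=2,3$, while for $e\ge4$ we have $v(c_{a,j}/j!)\ge(e+5)/4>2$.

By (6.6),
$$Z(pn)-Z(n)\equiv\sum_{a,j}c_{a,j}\,n^a\,\langle X^j\rangle\pmod{p^{3\rho+3}}.$$
We simplify the sum modulo $p^{3\rho+3}$ as follows.

- The terms with $|a|\ge2$ vanish, by (6.2).
- In the terms with $|a|\le1$ and $e\ge2$, we may replace $\langle X^j\rangle$ by $\lambda_jS(n)/j!$, by (6.5).
- In the term with $a=0$ and $j=1$, we use $\langle X\rangle=\frac29S(n)-E(n)$.

By symmetry in the $n_i$, there are thus $\alpha,\beta,\gamma\in\mathbb Z_p$, depending only on $p$, such that
$$Z(pn)-Z(n)\equiv\alpha E(n)+(\beta M+\gamma)\,S(n)\pmod{p^{3\rho+3}}.\tag{6.7}$$

### Step 4. Determining the constants

Let $w=(1,1,2,2)$. By (6.3) and the Pfaff–Saalschütz summation,
$$\frac{Z(mw)}{T(mw,0)}={}_3F_2\!\left(\begin{matrix}-m,\,-m,\,-2m\\ \frac13-2m,\ \frac23-2m\end{matrix};1\right)=\frac{(\frac13-m)_m\,(\frac13)_m}{(\frac13-2m)_m\,(\frac13+m)_m}=\frac{(3m)!^2\,(2m)!}{m!^2\,(6m)!}.$$
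Hence
$$Z(mw)=\frac{(3m)!}{m!^3}\binom{3m}m .$$
By (J), the left side of (6.7) is therefore divisible by $p^{3\rho+3}$ whenever $n$ is a multiple of $w$.

We next show that
$$v\big(S(p^\rho w)\big)=\rho\qquad(\rho\ge0).\tag{6.8}$$
Grouping terms as in Step 2 gives
$$S(pn)=\sum_kT(pn,pk)\sum_{j=0}^{p-1}(pk-j)\,u_j(pn,pk).$$
The series $(k-j)u_j(n,k)/k$ has coefficients in $\mathbb Z_p$ and constant term $(\frac13)_j(\frac23)_j/j!^2$. Also $T(pn,pk)/T(n,k)\equiv1\pmod p$. With (6.2), this gives
$$S(pn)\equiv p\,\xi\,S(n)\pmod{p^{\rho+2}},\qquad\xi=\sum_{j=0}^{p-1}\frac{(\frac13)_j(\frac23)_j}{j!^2}.$$
Choose $0\le c<p$ with $c\equiv-\frac13\pmod p$. The Chu–Vandermonde identity gives
$$\xi\equiv{}_2F_1(-c,c+1;1;1)=(-1)^c\pmod p .$$
Since $S(w)=-162$ is a $p$-adic unit, (6.8) follows by induction.

Now take $n=p^\rho w$ in (6.7). By (6.4) and (6.8),
$$6\beta p^\rho+\gamma\equiv0\pmod{p^{2\rho}}\qquad\text{for every }\rho.$$
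Letting $\rho\to\infty$ gives first $\gamma=0$ and then $\beta=0$.

Finally, take $\rho=0$ and $n=w$ or $n=2w$ in (6.7). This gives $\alpha E(w)\equiv\alpha E(2w)\equiv0\pmod{p^3}$. From $T(w,1)=-162$, $T(2w,1)=-272160$ and $T(2w,2)=65610$, we compute
$$E(w)=-162\cdot\tfrac{11}9=-198,\qquad E(2w)=-272160\cdot\tfrac{29}9+2\cdot65610\cdot\tfrac{20}9=-585360.$$
These two numbers have greatest common divisor $18$, so $p^3\mid\alpha$.

By (6.4), the right side of (6.7) is now divisible by $p^{3\rho+3}$ for every $n$. This proves (6.1) and completes the proof of Theorem C. $\square$
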